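\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbf{k}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Fib}{\operatorname{Fib}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ot}{\otimes}
\newcommand{\ra}{\rightarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\ov}{\overline}
\newcommand{\lm}{\lambda}
\newcommand{\ch}{\mathcal{DH}}
\newcommand{\cl}{\mathcal{CL}}
\newcommand{\cb}{\mathcal{B}}
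\newcommand{\ca}{\mathcal{A}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\Ain}{A_{\mathrm{in}}}
\newcommand{\Aout}{A_{\mathrm{out}}}

\begin{document}

\title{A categorical boson-fermion correspondence in both directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every generator of Tian's Clifford category is a complex of generators of his Heisenberg category, as he conjectured.
Conversely, all Heisenberg generators $P^{(m)},Q^{(m)}$ are Koszul complexes of Clifford generators; this was known for $m=1$.
The Heisenberg category turns out to contain the charge zero part of the Clifford category, and to have an uncountable Grothendieck group.
We also compute the Grothendieck ring of the Clifford category.
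Tian's two conjectures on these rings are false, but the Clifford one holds once the charge is fixed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The boson-fermion correspondence has three parts: an isomorphism of two Fock spaces, a formula for the Heisenberg generators in terms of the Clifford generators, and a formula in the opposite direction given by vertex operators \cite[Chapter 14]{Kac}.

Tian \cite{T2} lifted the first part, and the first case of the second, to triangulated categories.
On the bosonic side he uses the linearization $B$ of the category of finite sets and injections.
Its induction and restriction bimodules $P,Q$ generate a Heisenberg category $\ch\subset D(B^e)$.
The symmetric powers $P^{(m)},Q^{(m)}$ lift the generators of the integral Heisenberg algebra $H$.
On the fermionic side he uses a DG algebra $R=\bigoplus_kR_k$ which comes from contact topology \cite{T1}; the index $k$ is the charge.
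Bimodules $T(j)$, $j\in\Z$, generate a Clifford category $\cl\subset D(R^e)$.
They lift the generators of the ring $Cl$ with relations $t_j^2=0$ and $t_jt_l+t_lt_j=\delta_{|j-l|,1}$.
Both categories are idempotent complete by definition.

Each $R_k$ is derived Morita equivalent to $B$, so bimodules on the two sides can be compared.
The main theorem \cite[Theorem 5.3]{T2} writes $Q$, and hence $P$, as a two term complex of products of Clifford generators.
Three conjectures are left open there: that complexes of the kind introduced by Cautis and Sussan \cite{CS} give the Clifford generators, that $H\ra K_0(\ch)$ is an isomorphism, and that $Cl\ra K_0(\cl)$ is an isomorphism.
In this paper we lift the second and third parts of the correspondence for all generators, and settle the three conjectures.

Our first main result proves the first conjecture.
In charge $k$, with $a=k-i$, there is an isomorphism of bimodules
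$$T(2i)\cong\left(\cdots\ra P^{(1^{a+2})}Q^{(2)}\ra P^{(1^{a+1})}Q\ra P^{(1^a)}\right),$$
and $T(2i-1)$ is the adjoint complex, see Theorem \ref{thm fermion}.

Our second main result extends Tian's theorem from $m=1$ to all $m$.
Put $E_i=T(2i)T(2i-1)$, and let $E_I$ be the product of the $E_i$ over a finite set $I$ in increasing order.
Then
$$Q^{(m)}\cong\Big(\prod_{|I|=m}E_I\ra\prod_{|I|=m-1}E_I\ot U\ra\cdots\ra R_0\ot \operatorname{Sym}^mU\Big),$$
for a completed vector space $U$ and an explicit Koszul differential, and dually for $P^{(m)}$, see Theorem \ref{thm boson}.
The isomorphism is given by residues of the resolvent of a Jucys-Murphy element.
The proof does not use Tian's theorem.

The two categories are closer than these infinite complexes suggest.
The charge zero part of $\cl$ is contained in $\ch$.
Moreover, for every subset $\Sigma\subset\Z$, the object
$$\bigoplus_{i\in\Sigma}T(2i)T(2i+1)T(2i-1)T(2i)$$
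of charge zero is a direct summand of a finite complex of Heisenberg generators, see Theorem \ref{thm finite}.
Hence $K_0(\ch)$ is uncountable, and the second conjecture is false.
We do not determine this group.

Finally, we show that the normally ordered monomials in the $T(j)$ form an exceptional collection in each charge.
It follows that $K_0(\cl)$ is the crossed product of $Cl$ with the ring of bounded integer functions of the charge, see Theorem \ref{thm K0}.
So the third conjecture fails as stated, and holds in each fixed charge.

\vspace{.2cm}
\noindent{\bf Comparison with other works.}
Cautis and Sussan \cite{CS} defined their complexes in Khovanov's Heisenberg category \cite{Kh}, and Frenkel, Penkov and Serganova \cite{FPS} defined similar ones on representations of $\mathfrak{sl}(\infty)$.
Gonz\'alez \cite{Go} proved that the former satisfy categorical Clifford relations, and anticipated a connection with \cite{T2}.
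Her results on Specht modules are close to our Lemma \ref{lem kostant}.
In these works the complexes are the definition of the fermions.
Here they are identified with bimodules defined independently, over an algebra which is not semisimple.

Brundan, Savage and Webster \cite{BSW} proved that the Grothendieck ring of Khovanov's diagrammatic category is $H$.
Tian \cite{T1} proved that the Grothendieck ring of his diagrammatic Clifford category is $Cl$, without idempotent completion.
The categories $\ch$ and $\cl$ behave differently because they contain all bimodule morphisms and are closed under summands.
The splitting of the restriction functor by Jucys-Murphy eigenvalues is standard \cite{VO}, and Lemma \ref{lem sym} is modeled on the commutativity of creation operators in the algebraic Bethe ansatz.

\vspace{.2cm}
\noindent{\em Convention:} The field $\K$ has characteristic zero.
We write $MM'$ for the derived tensor product of $M$ and $M'$, and $\Fib(f)=\operatorname{Cone}(f)[-1]$.
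Numbered references to \cite{T2} are to the arXiv version.

\section{The bosonic and fermionic Fock spaces}
We recall what we need from \cite{T2}, and then describe the bimodules $E_I$.

\subsection{The Heisenberg category}
The algebra $B=\bigoplus B(l,n)$ has a basis of injections $[l]\ra[n]$, where $[n]=\{1,\dots,n\}$, with the product $gh=h\circ g$.
The identity of $[n]$ is written $1(n)$.
The bijections span $\Sy=\bigoplus_n\K[S(n)]$.
For each partition $\lm$ fix a primitive idempotent $e_\lm\in\Sy$.
Let $V_\lm=Be_\lm$, and let $L_\lm$ be its simple quotient.

By \cite[Section 2]{T2}, $B$ is Morita equivalent to $F=\bigoplus e_\lm Be_\mu$.
This algebra has a basis of morphisms $(\lm\|\mu):V_\lm\ra V_\mu$ indexed by the horizontal strips $\mu/\lm$.
The product $(\lm\|\mu)(\mu\|\nu)$ is $(\lm\|\nu)$ if $\nu/\lm$ is a horizontal strip, and is zero otherwise.
The basis elements which add one box are called {\em arrows}, and they generate $F$.
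Let $\cb$ be the homotopy category of bounded complexes of finite dimensional projective modules.

The bimodules $P,Q$ have components $P(l,n)=B(l,n+1)$ and $Q(l,n)=B(l+1,n)$.
They are left and right projective.
More generally, $P^rQ^x(l,n)$ has a basis of injections
\begin{equation}\label{eq inj}
g:[l]\sqcup[x]\ra[n]\sqcup[r],\qquad g([x])\subset[n].
\end{equation}
The symmetrizers and antisymmetrizers of $S(r)$ and $S(x)$ cut out $P^{(r)},P^{(1^r)}$ and $Q^{(x)},Q^{(1^x)}$.
The bimodule $P$ is left adjoint to $Q$.
The counit $PQ\ra B$, called the {\em cap}, identifies the extra point of the target with the image of the extra point of the source.
The bimodule $Q$ has a right adjoint $P_{-1}$, the cokernel of a map $B\ra P$ \cite[Proposition 3.13]{T2}.
We write $P_{-1}^{(x)}$ for the summand of $P_{-1}^x$ which is right adjoint to $Q^{(x)}$.
The category $\ch$ is the thick monoidal subcategory of $D(B^e)$ generated by $P$ and $Q$.

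\subsection{The Clifford category}
A {\em diagram} of charge $k$ is a set of integers $\by=\{y_1<y_2<\cdots\}$ with $y_j=j+k$ for $j\gg0$.
It corresponds to the sequence $(2y_j)$ of \cite{T2}.
Diagrams of charge $k$ are identified with partitions by $y_j=j+k-\ov\lm_j$, where $\ov\lm$ is the dual partition.
We write $V_\by,L_\by,e_\by,|\by|$ accordingly.
The morphism $(\bw\|\by)$ exists if and only if
\begin{equation}\label{eq hom}
w_j-y_j\in\{0,1\}\quad\mbox{for all } j.
\end{equation}

By \cite[Propositions 4.3, 4.4]{T2}, $R_k$ is derived Morita equivalent to $F$, and $V_\by$ corresponds to the projective DG module indexed by $\by$.
We use these equivalences to identify all modules and bimodules with those over $F$.
Thus we omit the functor $\mathcal G$ of \cite{T2} from the notation.

For an $R$-bimodule $M$ put $M_k=MR_k$.
The bimodule $T(2i)$ lowers the charge by one, and $T(2i-1)$ raises it by one.
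A {\em word} is a product of the $T(j)$, and $\cl$ is the thick subcategory of $D(R^e)$ generated by all words.
We use only the following properties \cite[Propositions 4.8, 4.9, 4.12, Lemma 4.10]{T2}.
\begin{enumerate}
\item[(C1)] Every $T(j)$ preserves $\cb$.
If $i\in\by$, then $T(2i)V_\by=0$.
Otherwise $T(2i)V_\by\cong V_{\by\cup\{i\}}[s]$, where $s=|\{j\mid y_j<i\}|$.
\item[(C2)] $T(j+1)$ is left adjoint to $T(j)$.
\item[(C3)] $T(j)T(j)=0$, and $T(j)T(l)\cong T(l)T(j)[\pm1]$ for $|j-l|>1$.
\item[(C4)] There is an exact triangle $T(2i)T(2i-1)\xra{u_i}R\ra T(2i-1)T(2i)\xra{[1]}$.
The object $T(2i+1)T(2i)$ is a shift of the cone of a map $R\ra T(2i)T(2i+1)$.
\end{enumerate}

\subsection{The bimodules $E_I$}
Let $\ca_i\subset\cb$ be the thick subcategory generated by the $V_\by$ with $i\in\by$, and let $\ca_i^\perp$ be its right orthogonal.
By (C1) and (C2), $T(2i)$ kills $\ca_i$ and takes values in $\ca_i$, while $T(2i-1)$ takes values in $\ca_i^\perp$.
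Put
$$E_i=T(2i)T(2i-1),\qquad E_i'=T(2i)T(2i+1),$$
taken in charge zero.
By (C4), $u_i:E_iM\ra M$ is the universal morphism from an object of $\ca_i$ to $M$.
The bimodule $E_i'$ is left adjoint to $E_i$.
So the adjoint $u_i':M\ra E_i'M$ of $u_i$ is the universal morphism to an object of $\ca_i$.

\begin{lemma}\label{lem E}
If $i\in\by$, then $E_iV_\by=E_i'V_\by=V_\by$.
Suppose $i\notin\by$.
If $i-1\in\by$, then $E_iV_\by=V_{\by^{(i)}}$, where $\by^{(i)}$ is obtained by replacing $i-1$ by $i$; otherwise $E_iV_\by=0$.
The same holds for $E_i'$ with $i+1$ in place of $i-1$.
In the nonzero cases $u_i$ and $u_i'$ are the basis morphisms.
\end{lemma}
\begin{proof}
Let $i\notin\by$ and $i\in\bw$.
If $i-1\notin\by$, then $(\bw\|\by)$ does not exist by (\ref{eq hom}).
If $i-1=y_r$, then the existence of either $(\bw\|\by)$ or $(\bw\|\by^{(i)})$ forces $w_r=i$, so one exists exactly when the other does.
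Thus $V_{\by^{(i)}}\ra V_\by$ has the universal property.
The argument for $E_i'$ is symmetric.
\end{proof}

We may therefore regard $E_i,E_i'$ as ordinary left projective bimodules, and $u_i,u_i'$ as bimodule maps.
By adjunction $e_\bw E_i=e_\bz F$ if $E_i'V_\bw=V_\bz$, so $E_i$ is also right projective.
For $I=\{i_1<\cdots<i_r\}$ put $E_I=E_{i_1}\cdots E_{i_r}$.
Its left adjoint is $E_I'=E_{i_r}'\cdots E_{i_1}'$.
For $i\in I$, the map $u_i$ induces a map $E_I\ra E_{I\setminus\{i\}}$, denoted by the same symbol.
These maps commute, and their composite is $u_I:E_I\ra F$.

\begin{lemma}\label{lem EI}
The module $E_IV_\by$ is zero or some $V_\bz$, and in the latter case $u_I=(\bz\|\by)$.
If $(\bz\|\by)$ exists and $J=\{z_j\mid z_j\ne y_j\}$, then $E_IV_\by=V_\bz$ if and only if $J\subset I\subset\bz$.
\end{lemma}
\begin{proof}
The factors $E_i$ act in decreasing order of $i$.
If $E_i$ does not give zero, it leaves an entry at $i$, and the later factors do not move this entry.
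This gives the first statement, and the inclusions $J\subset I\subset\bz$.

Conversely, assume these inclusions.
We claim that $E_i$ acts on the diagram in which exactly the moves with targets in $J\cap(i,\infty)$ have been made.
If $i\in J$, this diagram contains $i-1$ and not $i$, so $E_i$ makes the next move.
If $i\in I\setminus J$, it contains $i$, so $E_i$ does nothing.
The claim follows by induction.
\end{proof}

\section{Lifting vertex operators}

\begin{defn}
For $a\in\Z$, let $\sC_a$ be the complex with $P^{(1^{a+x})}Q^{(x)}$ in degree $-x$, for $x\ge\max(0,-a)$.
The differential is
$$P^{(1^{r})}Q^{(x)}\subset P^{(1^{r-1})}PQQ^{(x-1)}\xra{\ \mathrm{cap}\ }P^{(1^{r-1})}Q^{(x-1)}.$$
Let $\sC_a^*$ be the complex with $P_{-1}^{(x)}Q^{(1^{a+x})}$ in degree $x$, with the right adjoint differential.
\end{defn}

\begin{thm}\label{thm fermion}
For all $i,k\in\Z$, there are isomorphisms in the derived category of bimodules
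$$T(2i)_k\cong\sC_{k-i},\qquad T(2i-1)_{k-1}\cong\sC_{k-i}^*.$$
\end{thm}

\begin{rmk}
The complex $\sC_a$ is the complex with caps of \cite{CS}, with rows and columns interchanged; compare $\mathcal X_a^*$ in \cite{FPS}.
The interchange is needed because diagrams record columns.
The original complex lifts a single annihilation operator, whereas $t_{2i-1}$ is a sum of two.
\end{rmk}

We fix $i,k$ and put $a=k-i$.
We first compute $\sC_a$ on objects, then show that it is nonzero on enough morphisms, and finally show that these data determine the bimodule.

\subsection{The complex for symmetric groups}
Let $\sfc_a\subset\sC_a$ be the complex of $\Sy$-bimodules spanned by the bijections in (\ref{eq inj}).
It is the same complex, built from induction and restriction for symmetric groups.
Note that multiplying each differential of a complex by a nonzero scalar does not change its isomorphism class.

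\begin{lemma}\label{lem kostant}
Let $\by$ and $\bz$ have charges $k$ and $k-1$.
The complex $e_\bz\sfc_ae_\by$ is acyclic unless $\bz=\by\sqcup\{i\}$.
In that case its cohomology is $\K[s]$, with $s$ as in {\rm(C1)}.
\end{lemma}
\begin{proof}
By Schur-Weyl duality, view $\Sy$-modules as polynomial functors $M$ of a vector space $X$.
Then $P^{(1^r)}$ becomes $\Lambda^rX\ot-$, and $Q^{(x)}$ takes the part of $M(X\oplus\K)$ of degree $x$ in $\K$.
Apply $\sfc_a$ to
$$\Lambda(X\ot\K^n)=\bigoplus_\lm \mathbf S_\lm X\ot\mathbf S_{\ov\lm}\K^n,\qquad n\gg0,$$
where $\mathbf S_\lm$ is the Schur functor.
The result is $\bigoplus_x\Lambda^x\K^n\ot\Lambda^{a+x}X\ot\Lambda(X\ot\K^n)$.
The differential takes one vector from each of the first two factors and multiplies their tensor product into the third.
Up to scalars, this is the part of $\mathfrak{gl}_1$-weight $a$ in the Chevalley-Eilenberg homology complex of $\mathfrak n=\Hom(\K,\K^n)\subset\mathfrak{gl}_{1+n}$ with coefficients in
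$\Lambda(X\ot\K^{1+n})=\bigoplus_\mu\mathbf S_\mu X\ot\mathbf S_{\ov\mu}\K^{1+n}$.

Kostant's theorem \cite{Ko} says that, for $0\le s\le n$, the space $H_s(\mathfrak n,\mathbf S_{\ov\mu}\K^{1+n})$ is the simple $\mathfrak{gl}_1\oplus\mathfrak{gl}_n$-module of highest weight
$$(\ov\mu_{s+1}-s\,;\ \ov\mu_1+1,\dots,\ov\mu_s+1,\ov\mu_{s+2},\dots,\ov\mu_{n+1}).$$
Put $y_j=j+k-\ov\lm_j$ and $z_j=j+k-1-\ov\mu_j$.
The weight above equals $(a;\ov\lm)$ exactly when $z_{s+1}=i$ and $\by=\bz\setminus\{i\}$.
\end{proof}

\begin{lemma}\label{lem two sides}
{\rm(1)} $\sC_a\cong B\ot_\Sy\sfc_a$ as complexes of $(B,\Sy)$-bimodules.

\noindent{\rm(2)} There is an exact sequence of complexes of $(\Sy,B)$-bimodules
$$0\ra\sfc_a\ot_\Sy B\ra\sC_a\ra\sfc_{a-1}\ot_\Sy B\ra0.$$
\end{lemma}
\begin{proof}
An injection $g$ in (\ref{eq inj}) is an injection $[l]\ra[l']$ followed by a bijection, uniquely up to $S(l')$.
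This proves (1).

For (2), realize $P^{(1^r)}Q^{(x)}$ as coinvariants of $P^rQ^x$.
Up to scalars, the differential is the sum of the caps over $[r]\times[x]$, with signs alternating in $[r]$.
An injection which misses two points of $[r]$ vanishes in the coinvariants.
An injection which misses no point of $[r]$ is a bijection followed by an injection $[n']\ra[n]$.
These span the subcomplex $\sfc_a\ot_\Sy B$.
The quotient is spanned by the injections which miss one point of $[r]$.
The caps at this point land in the subcomplex, so deleting it identifies the quotient with $\sfc_{a-1}\ot_\Sy B$.
\end{proof}

Lemmas \ref{lem kostant} and \ref{lem two sides}(1) give
\begin{equation}\label{eq objects}
\sC_aV_\by\cong T(2i)V_\by\quad\mbox{for all }\by\mbox{ of charge }k.
\end{equation}

\subsection{Morphisms}
\begin{lemma}\label{lem faithful}
For $M\in\cb$ and $M'\in\ca_i^\perp$, the map $\Hom(M,M')\ra\Hom(\sC_aM,\sC_aM')$ is bijective.
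\end{lemma}
\begin{proof}
It suffices to take $M=V_\by$.
If $i\in\by$, both sides vanish.
Otherwise let $\bz=\by\cup\{i\}$, and let $\xi\in e_\bz\sfc_ae_\by$ be a cocycle generating the cohomology.
It defines an isomorphism $\xi:V_\bz[s]\ra\sC_aV_\by$, and a homotopy equivalence $e_\by\Sy[s]\ra e_\bz\sfc_a$.
By Lemma \ref{lem kostant} for $a-1$, the complex $e_\bz\sfc_{a-1}$ is either contractible, or a shift of $e_\bw\Sy$ with $\bw=\bz\setminus\{i+1\}$.
Since $i\in\bw$, the complex $e_\bw M'$ is acyclic.
By Lemma \ref{lem two sides}(2), the map
$$e_\by M'[s]\ra e_\bz\sC_aM',\qquad v\mapsto\xi\ot v,$$
is therefore a quasi-isomorphism.
On cohomology it sends $f:V_\by\ra M'$ to $\sC_a(f)\circ\xi$.
\end{proof}

Let $e$ be the formal sum of the $e_\bz$ over the diagrams $\bz$ of charge $k-1$ which contain $i$.

\begin{lemma}\label{lem rigid}
Let $\Psi$ be a complex of $F$-bimodules with $\Psi V_\bz\cong V_\bz$ for all these $\bz$.
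Suppose that $\Psi$ kills no nonzero morphism between them.
Then $\Psi e\cong Fe$ in the derived category of $(F,eFe)$-bimodules.
\end{lemma}
\begin{proof}
The cohomology of $\Psi e$ lies in degree zero, and is $Fe$ as a left module.
Each basis element $b\in eFe$ acts on the right as $c(b)b$, with $c(b)\in\K^\times$.
The function $c$ is multiplicative on nonzero products.
We have to make $c=1$ by rescaling the generators $e_\bz$.

The complement of the diagram of $\mu$ consists of the integers $h_r=\mu_r-r+k$, $r\ge1$.
So $(\bz\|\bz')$ exists if and only if $h_r'\ge h_r>h_{r+1}'$ for all $r$.
This condition only involves the order of $\Z\setminus\{i\}$, which is isomorphic to that of $\Z$.
Deleting $i$ thus gives an isomorphism $eFe\cong F$ which preserves the bases.
Now $c$ is a function on the arrows of Young's lattice, with equal products along the two paths of every square.
Any two standard tableaux of one shape are connected by adjacent transpositions through standard tableaux.
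Hence the product of $c$ along a path from $\emptyset$ to $\lm$ depends only on $\lm$.
These products give the rescaling.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm fermion}]
Write $T=T(2i)$ and $T^*=T(2i-1)$.
By (\ref{eq objects}), $\sC_a$ kills $\ca_i$, so the bimodule $\sC_aTT^*$ is acyclic.
Then (C4) gives $\sC_a\cong\Psi T$, where $\Psi=\sC_aT^*$.
Together with (\ref{eq objects}) and (C1), this shows that $\Psi V_\bz\cong V_\bz$ whenever $i\in\bz$.

The functor $T^*$ is faithful on $\ca_i$, because $u_i$ is invertible there.
It takes values in $\ca_i^\perp$, so $\Psi$ is faithful on $\ca_i$ by Lemma \ref{lem faithful}.
Lemma \ref{lem rigid} gives $\Psi e\cong Fe$.
Since $T$ takes values in $\ca_i$, the multiplication $Fe\ot^L_{eFe}eT\ra T$ is a quasi-isomorphism.
Therefore
$$\sC_a\cong\Psi T\cong\Psi e\ot^L_{eFe}eT\cong Fe\ot^L_{eFe}eT\cong T.$$

The right adjoint of a bimodule $M$ has components $\RHom_B(M1(l),B1(n))$.
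Each $\sC_a1(l)$ is a bounded complex of finite dimensional projectives, so the right adjoint of $\sC_a$ is computed term by term, and is $\sC_a^*$.
The second isomorphism follows from (C2).
\end{proof}

\section{The Heisenberg generators}
In this section and the next all diagrams have charge zero.
Put $\beta_j(i)=1/(j-i)!$ for $i\le j$, and $\beta_j(i)=0$ for $i>j$.
For $N\ge j$, the function $(N-i)!\,\beta_j(i)$ on the integers $i\le N$ is a polynomial of degree $N-j$.

\begin{defn}\label{def Qbar}
Let $m\ge1$, and let $f_j$, $j\ge m$, be commuting variables.
The complex $\ov Q^{(m)}$ has the term $\prod_{|I|=m-r}\prod_fE_If$ in degree $r$, for $0\le r\le m$, where $f$ runs over the monomials of degree $r$.
On the factor with $I=\{i_1<i_2<\cdots\}$ the differential is
$$d=\sum_b(-1)^{b-1}\sum_{j\ge m}\beta_j(i_b)\,u_{i_b}f_j.$$
Let $\ov Q^{(m)}_N$ be the quotient complex in which all elements of $I$ and all indices $j$ are at most $N$.
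Let $\ov P^{(m)}$ be the union of the termwise left adjoints of the $\ov Q^{(m)}_N$.
It has $\bigoplus_{|I|=m-r}\bigoplus_fE_I'$ in degree $-r$.
\end{defn}

Products are taken on each component $e_\bw(-)e_\by$.
The differential is well defined, since $E_IV_\by\neq0$ implies $I\subset[y_1,\infty)$, and $\beta_j(i)\ne0$ implies $i\le j$.
For $m=1$ we recover \cite[Definition 5.2]{T2}.
The direct sums there should be read as products, since $d$ has infinitely many components on each $E_i$.

\begin{thm}\label{thm boson}
For every $m\ge1$, there are isomorphisms $Q^{(m)}\cong\ov Q^{(m)}$ and $P^{(m)}\cong\ov P^{(m)}$ in $D(R_0^e)$.
\end{thm}

\subsection{The resolvent}
Let $\epsilon:Q\ra B$ be the bimodule map which restricts an injection $[l]\sqcup\{*\}\ra[n]$ to $[l]$.
Define an endomorphism of the left module $Q1(n)$ by
$$A(g)=g+\sum_{t\in[n],\,t\ne g(*)}(t\ \,g(*))\circ g.$$
It commutes with the right action of $S(n)$, so it acts on each $QV_\by$.
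On the generators $\K[S(n)]$ it is left multiplication by $1+X_n$, where $X_n$ is the Jucys-Murphy element.
By the branching rule,
$$QV_\by=\bigoplus_{i-1\in\by,\ i\notin\by}V_{\by^{(i)}}.$$
The box removed in $\by^{(i)}$ has content $i-1$.
So $A$ acts on this summand by $i$ \cite{VO}.

Let $v:[n]\ra[n+1]$ be the inclusion.
Then $A(v\circ g)-v\circ A(g)$ is the injection which agrees with $g$ on $[l]$ and sends $*$ to $n+1$.
Any arrow $b:V_\by\ra V_{\by'}$ is the product of $v$ and an element of $\K[S(n+1)]$.
It follows that there is a map $\iota_b:V_\by\ra QV_{\by'}$ with
\begin{equation}\label{eq JM}
A\,Q(b)-Q(b)A=\iota_b\epsilon,\qquad\epsilon\iota_b=b.
\end{equation}
As $\iota_b\ne0$, it is an isomorphism onto the summand $V_\by$ of $QV_{\by'}$.
We use these maps to identify the summands.
Then $\epsilon$ restricts to the arrow on each of them.

Choose $N$ with $\by\supset(N,\infty)$, and define rational functions of $\zeta$:
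$$\omega_\by(\zeta)=\prod_{j=1}^N(y_j-\zeta)^{-1},\qquad\Theta_\by(\zeta)=\omega_\by(\zeta)(\zeta-A)^{-1},\qquad\theta_\by(\zeta)=\epsilon\,\Theta_\by(\zeta).$$
The eigenvalues of $A$ do not lie in $\by$.
So all poles are simple, and are integers at most $N$.
For $N\ge i$ put
$$\rho_i=(N-i)!\,\Res_{\zeta=i}\theta_\by(\zeta):QV_\by\ra V_\by.$$
Increasing $N$ by one divides $\theta_\by$ by $N+1-\zeta$, so $\rho_i$ is independent of $N$.
Since $\theta_\by=O(\zeta^{-N-1})$ at infinity, the residue theorem gives
\begin{equation}\label{eq residue}
\sum_{i\le N}\frac{q(i)}{(N-i)!}\,\rho_i=0\quad\mbox{on }QV_\by,\mbox{ for every polynomial $q$ of degree less than }N.
\end{equation}

\begin{lemma}\label{lem phi}
The $\rho_i$ are bimodule maps $Q\ra F$.
They lift to bimodule maps $\phi_i:Q\ra E_i$ with $u_i\phi_i=\rho_i$.
If $E_iV_\by=V_{\by^{(i)}}$, then $\phi_i$ is a nonzero multiple of the projection of $QV_\by$ onto this summand.
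\end{lemma}
\begin{proof}
Let $b:V_\by\ra V_{\by'}$ be the arrow which replaces $p$ by $p-1$.
Then $A\iota_b=p\iota_b$, and $\omega_{\by'}=\frac{\zeta-p}{\zeta-p+1}\omega_\by$.
By (\ref{eq JM}),
$$(\zeta-A)^{-1}Q(b)=\Big(Q(b)+\frac{\iota_b\epsilon}{\zeta-p}\Big)(\zeta-A)^{-1},$$
and hence
\begin{equation}\label{eq Theta}
\Theta_{\by'}Q(b)=\frac{\zeta-p}{\zeta-p+1}\,Q(b)\Theta_\by+\frac{1}{\zeta-p+1}\,\iota_b\theta_\by.
\end{equation}
Applying $\epsilon$ gives $\theta_{\by'}Q(b)=b\,\theta_\by$.
So $\rho_i$ is a bimodule map.

On $V_\by$, define $\phi_i=\rho_i$ if $i\in\by$, and $\phi_i=(N-i)!\,\Res_{\zeta=i}\Theta_\by$ otherwise.
By Lemma \ref{lem E} this is a map to $E_iV_\by$ with $u_i\phi_i=\rho_i$, and it has the last stated property.
It remains to check that $\phi_iQ(b)=E_i(b)\phi_i$.
If $i=p$, this is the residue of (\ref{eq Theta}) at $\zeta=p$.
If $i\ne p$, we show that composition with $u_i$ is injective on $\Hom(QV_\by,E_iV_{\by'})$, which suffices.
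The only case to consider is that $u_i$ is an arrow $V_\bz\ra V_{\by'}$, where $\bz\ne\by$.
If a summand $V_\bw$ of $QV_\by$ maps nontrivially to $V_\bz$, then $\bw,\by,\bz,\by'$ form a square in Young's lattice.
So the composite $V_\bw\ra V_{\by'}$ is nonzero.
\end{proof}

\begin{lemma}\label{lem sym}
The restriction of $\rho_{i_1}\ot\cdots\ot\rho_{i_m}:Q^m\ra F$ to $Q^{(m)}$ is symmetric in $i_1,\dots,i_m$.
\end{lemma}
\begin{proof}
It suffices to treat $m=2$.
On $QQV_\by$, let $\Ain$ and $\Aout$ be the operators $A$ of the inner and outer factors, let $s$ be the crossing, and let $e_+=(1+s)/2$.
On generators, $\Ain,\Aout,s$ act by $1+X_n$, $1+X_{n-1}$ and $(n-1\ \,n)$.
So $\Ain$ and $\Aout$ commute, symmetric polynomials in them commute with $s$, and $\Ain=s\Aout s+s$.
In particular $e_+(\Ain-\Aout-1)e_+=0$.

Since $\omega_{\by^{(i)}}(\zeta)=\frac{\zeta-i+1}{\zeta-i}\omega_\by(\zeta)$, we have
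$$\theta(\zeta)\ot\theta(\eta)=\omega_\by(\zeta)\omega_\by(\eta)\,(\epsilon\ot\epsilon)\,
\frac{(\zeta-\Ain+1)(\eta-\Aout)}{(\zeta-\Ain)(\zeta-\Aout)(\eta-\Ain)(\eta-\Aout)}.$$
The denominator is symmetric in $\zeta,\eta$ and commutes with $e_+$.
Exchanging $\zeta$ and $\eta$ changes the numerator by $(\eta-\zeta)(\Ain-\Aout-1)$.
As $\epsilon\ot\epsilon=(\epsilon\ot\epsilon)e_+$, the map $(\theta(\zeta)\ot\theta(\eta))e_+$ is symmetric.
Now take residues.
\end{proof}

\subsection{The isomorphism}
Let $\Delta(i_1,\dots,i_m)=\prod_{b<c}(i_c-i_b)$.
Define a bimodule map $\phi$ from $Q^{(m)}$ to the degree zero term of $\ov Q^{(m)}$ by its components
$$\phi_I=\Delta(i_1,\dots,i_m)\,(\phi_{i_1}\ot\cdots\ot\phi_{i_m})|_{Q^{(m)}},\qquad I=\{i_1<\cdots<i_m\}.$$
By Pieri's rule, $Q^{(m)}V_\by$ is the sum of the $V_\bz$ for which $(\bz\|\by)$ exists and $|\bz|=|\by|-m$.

\begin{lemma}
We have $d\phi=0$.
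\end{lemma}
\begin{proof}
Consider the component of $d\phi$ in $E_If_j$, where $|I|=m-1$.
Let $V_\bz$ be a summand of $Q^{(m)}V_\by$.
Composition with $u_I$ is injective on $\Hom(V_\bz,E_IV_\by)$, by Lemma \ref{lem EI} and the existence of $(\bz\|\by)$.
After this composition, Lemma \ref{lem sym} turns the component into the restriction to $Q^{(m)}$ of
$$\Big(\sum_i\beta_j(i)\,\Delta(i,i_1,\dots,i_{m-1})\,\rho_i\Big)\ot\rho_{i_1}\ot\cdots\ot\rho_{i_{m-1}}.$$
The terms with $i\in I$ may be included, as $\Delta$ vanishes for them.
For large $N$, the coefficient of $\rho_i$ is $q(i)/(N-i)!$, with $\deg q=(N-j)+(m-1)<N$.
So the sum is zero by (\ref{eq residue}).
\end{proof}

\begin{prop}\label{prop trunc}
If $N\ge m$ and $\by\supset(N,\infty)$, then $\phi:Q^{(m)}V_\by\ra\ov Q^{(m)}_NV_\by$ is a homotopy equivalence.
\end{prop}
\begin{proof}
Both sides are bounded complexes of finite dimensional projectives.
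So it suffices to work modulo the radical, that is, to compare the multiplicity complexes of each $V_\bz$.
We may assume that $(\bz\|\by)$ exists.
Let $J$ be as in Lemma \ref{lem EI}, and assume $t=|J|\le m$, since otherwise $V_\bz$ does not occur.

Suppose $t<m$.
Then $V_\bz$ does not occur on the left.
Let $Y$ have a basis indexed by the $N-t$ elements of $\bz\setminus J$ which are at most $N$, and let $U_N$ be the span of $f_m,\dots,f_N$.
By Lemma \ref{lem EI}, the multiplicity complex on the right is the Koszul complex
$$\Lambda^{m-t}Y\ra\Lambda^{m-t-1}Y\ot U_N\ra\cdots\ra\operatorname{Sym}^{m-t}U_N$$
of the map $Y\ra U_N$, $i\mapsto\sum_j\beta_j(i)f_j$.
Up to nonzero factors, the dual map evaluates polynomials of degree at most $N-m$ at $N-t$ distinct points.
So $Y\ra U_N$ is surjective, and its kernel $Y_0$ has dimension $m-t-1$.
The cohomology of the Koszul complex is $\Lambda^{m-t}Y_0=0$.

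Suppose $t=m$.
Both multiplicity complexes are $\K$ in degree zero, and we need $\phi_J$ to be nonzero on $Q^{(m)}V_\by$.
The summands of $Q^mV_\by$ are indexed by the paths of length $m$ ending at $\by$.
By Lemma \ref{lem phi}, $\phi_J$ is the restriction of a nonzero multiple of the projector $\pi$ attached to one path from $\bz$.
Let $e_+$ be the symmetrizer of $S(m)$.
Then $\epsilon^{\ot m}e_+\pi=\epsilon^{\ot m}\pi$ is $(\bz\|\by)$ on this summand, so $e_+\pi\ne0$.
On generators, $e_+$ and $\pi$ act by elements of $\K[S(n)]$, where $n=|\by|$.
The element $\pi$ is a product of central idempotents of the algebras $\K[S(l)]$, $n-m\le l\le n$.
Both elements are therefore fixed by the anti-involution $g\mapsto g^{-1}$, and $\pi e_+\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm boson}]
The complex $\ov Q^{(m)}V_\by$ is the inverse limit of the $\ov Q^{(m)}_NV_\by$ along surjections.
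By Proposition \ref{prop trunc} and the Mittag-Leffler condition, $\phi$ is a quasi-isomorphism.

For the second statement, fix $\bw$ and take $N\ge|\bw|+m$.
The cone of $e_\bw Q^{(m)}\ra e_\bw\ov Q^{(m)}_N$ is a finite complex of modules $e_\bz F$ with $|\bz|\le N$.
By Proposition \ref{prop trunc} it is acyclic at every $\by$ with $|\by|\le N$.
If its minimal model were nonzero, a generator $\bz$ of least size would give cohomology at $\bz$.
So the cone is contractible.
Applying $\Hom_{F^{op}}(-,F)$ and taking the union over $N$, we find that the adjoint of $\phi$ is a quasi-isomorphism $\ov P^{(m)}V_\bw\ra P^{(m)}V_\bw$.
\end{proof}

\begin{example}
Let $m=1$ and $\lm=(2)$, so that $\by=\{0,1,3,4,\dots\}$.
For $N=2$ we get $\theta_\by=\epsilon/\big(\zeta(\zeta-1)(\zeta-2)\big)$ and $(\rho_0,\rho_1,\rho_2)=(1,-1,\frac12)\epsilon$.
This is proportional to the vector $(2,-2,1)$ in \cite[Example 5.11]{T2}.
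\end{example}

\section{The Grothendieck group of the Heisenberg category}
Let $\cl_0\subset D(R_0^e)$ be the thick subcategory generated by the $X_0$, where $X$ is a word which preserves the charge.
Let $K_i=\Fib(u_i)=(E_i\ra F)$, and $Z_i=E_i'K_i$.
In charge zero,
$$K_i\cong T(2i-1)T(2i)[-1],\qquad Z_i\cong T(2i)T(2i+1)T(2i-1)T(2i)[-1].$$

\begin{thm}\label{thm finite}
{\rm(1)} The object $K_i$ is a direct summand of $\Fib(\rho_i:Q\ra B)$, and $\cl_0\subset\ch$.

\noindent{\rm(2)} For every subset $\Sigma\subset\Z$, the object $Z_\Sigma=\bigoplus_{i\in\Sigma}Z_i$ belongs to $\ch$.
\end{thm}

\begin{proof}[Proof of {\rm(1)}]
There is a chain map $\sigma_i:K_i\ra\ov Q^{(1)}$, given by the inclusion of $E_i$ and by $\sum_j\beta_j(i)f_j$ on $F$.
By Theorem \ref{thm boson},
$$\Fib(\rho_i)\cong\Big(\prod_lE_l\ra\prod_{j\ge1}Ff_j\oplus F\Big),$$
where the new component of the differential is $u_i$.
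The map $\sigma_i$ and the identity of the last copy of $F$ give a chain map from $K_i$ to this complex.
The projections onto $E_i$ and the last copy of $F$ give a left inverse.
This proves the first statement.

Hence $E_i$ lies in the thick subcategory generated by $B$ and $Q$.
Taking left adjoints, $E_i'$ lies in the one generated by $B$ and $P$.
So $T(c)T(d)\in\ch$ when $c$ is even and $d=c\pm1$.
For odd $d\ge c+3$, (C3) and (C4) give a triangle whose terms are shifts of
$$T(c)T(d),\qquad T(c)T(d-2)\cdot T(d-1)T(d),\qquad T(d-1)T(d)\cdot T(c)T(d-2).$$
For odd $d\le c-3$ the same holds with $d+2,d+1$ in place of $d-2,d-1$.
By induction $T(c)T(d)\in\ch$ for all even $c$ and odd $d$.
Finally, (C3) and (C4) allow us to reorder any word, up to shifts and cones with shorter words.
A word which preserves the charge can be reordered into a product of such pairs.
\end{proof}

For (2) we use the spectral variable once more.
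For $r=0,1$, let $W_r$ be the span of the functions $\beta_j$, $j>r$, on $\Z$.
Define
$$\sP_r=\Big(W_r\ot F\xra{\ \ev_i\ot u_i'\ }\bigoplus_iE_i'\Big),\qquad
\sQ_r=\Big(\prod_iE_i\xra{\ \ev_i\ot u_i\ }W_r^*\ot F\Big),$$
with $E_i',E_i$ in degree zero, where $\ev_i$ is evaluation at $i$.
Then $\sP_0=\ov P^{(1)}$ and $\sQ_0=\ov Q^{(1)}$.
The complexes $\sP_1,\sQ_1$ differ from these by one copy of $F$, so all four belong to $\ch$.

Since $i\beta_j(i)=j\beta_j(i)-\beta_{j-1}(i)$, multiplication by the coordinate is a map $\xi:W_1\ra W_0$.
It extends to a chain map $\xi:\sP_1\ra\sP_0$ which acts on $E_i'$ by $i$.
Let $\pi:\sP_1\ra\sP_0$ be the inclusion, and let $\xi^*,\pi^*:\sQ_0\ra\sQ_1$ be the dual maps.
Put
$$\delta=\xi\ot\pi^*-\pi\ot\xi^*:\ \sP_1\sQ_0\ra\sP_0\sQ_1.$$
The terms of $\sQ_r$ are left projective, so these are ordinary tensor products.
Part (2) of the theorem follows from the next proposition, because $\ch$ is closed under summands.

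\begin{prop}
There is an isomorphism $\bigoplus_{i\in\Z}Z_i\cong\Fib(\delta)$.
\end{prop}
\begin{proof}
The inclusion $E_i'\ra\sP_1$ and $\sigma_i$ define a map $Z_i\ra\sP_1\sQ_0$.
We have $\xi=i\pi$ on $E_i'$ and $\xi^*\sigma_i=i\pi^*\sigma_i$.
So $\delta$ kills the image, and we obtain a chain map $\bigoplus_iZ_i\ra\Fib(\delta)$.
We check that it is a quasi-isomorphism on each $V_\by$.

Choose $N\ge1$ with $\by\supset(N,\infty)$.
Let $W_{r,N}$, $\sP_{r,N}\subset\sP_r$ and the quotient $\sQ_{r,N}$ of $\sQ_r$ be defined using only the indices $i,j\le N$.
On any $V_\bz$ with $\bz\supset(N,\infty)$, the discarded parts are two term complexes of copies of $V_\bz$.
Their differentials are given by the unitriangular matrix $(\beta_j(i))_{i,j>N}$, so they are contractible.
Hence the maps
$$\sP_r\sQ_{r'}V_\by\ra\sP_r\sQ_{r',N}V_\by\leftarrow\sP_{r,N}\sQ_{r',N}V_\by$$
are quasi-isomorphisms, and they commute with $\delta$.
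Also $Z_iV_\by$ is contractible for $i>N$.
It therefore suffices to treat the truncation $\delta_N$ and the sum over $i\le N$.

Identify $W_{r,N}$ with the polynomials in $\xi$ of degree less than $N-r$.
The map $\delta_N$ is the sum of four kinds of components.
\begin{enumerate}
\item On $E_i'E_j$ it is multiplication by $i-j$.
The kernel and cokernel are $\bigoplus_iE_i'E_i$.
\item On $E_i'\ot W_{0,N}^*$ it is dual to $i-\xi:W_{1,N}\ra W_{0,N}$.
It is surjective, with kernel $E_i'\ot\ev_i$.
\item On $W_{1,N}\ot E_j$ it is $\xi-j$.
It is injective, and $\ev_j$ identifies the cokernel with $E_j$.
\item On the copies of $F$ it is the map $\Hom(W_{0,N},W_{1,N})\ra\Hom(W_{1,N},W_{0,N})$, $h\mapsto\xi h-h\xi$.
If $h$ is in the kernel, then $h(\xi^l)=\xi^lh(1)$ for $l<N$, and the case $l=N-1$ forces $h=0$ by degree.
So this map is bijective.
\end{enumerate}
Thus the kernel of $\delta_N$ is $\bigoplus_{i\le N}(E_i'E_i\ra E_i')=\bigoplus_{i\le N}Z_i$.
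Its cokernel is the sum of the complexes $u_j':E_j\ra E_j'E_j$.
These are acyclic, since $E_j$ takes values in $\ca_j$.
So the kernel maps quasi-isomorphically to $\Fib(\delta_N)$.
\end{proof}

\begin{cor}
The group $K_0(\ch)$ is uncountable.
In particular, it is not isomorphic to $H$, and it is not generated by $H$ and the classes of Clifford words.
\end{cor}
\begin{proof}
The ring $K_0(\ch)$ acts on $K_0(\cb)$.
Given $i$, choose $\by$ with $i-1\in\by$ and $i\notin\by$.
By Lemma \ref{lem E}, the coefficient of $[V_{\by^{(i)}}]$ in $[Z_\Sigma V_\by]$ is $1$ if $i\in\Sigma$, and $0$ otherwise.
So the classes $[Z_\Sigma]$ are pairwise distinct.
\end{proof}

\section{The Grothendieck group of the Clifford category}
Let $\mathcal O$ be the ring of bounded functions $\Z\ra\Z$.
It is spanned by the characteristic functions $1_\Sigma$ of subsets.
Put $R_\Sigma=\bigoplus_{k\in\Sigma}R_k$, which is a summand of $R$.
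Let $Cl_0\subset Cl$ be spanned by the monomials with equally many even and odd indices.

\begin{thm}\label{thm K0}
{\rm(1)} For each $k$, the thick subcategory generated by the $X_k$, where $X$ is a word, has Grothendieck group $Cl$.
In particular $K_0(\cl_0)\cong Cl_0$ as rings.

\noindent{\rm(2)} The map $Cl\ot\mathcal O\ra K_0(\cl)$ which sends $t_{j_1}\cdots t_{j_r}\ot1_\Sigma$ to $[T(j_1)\cdots T(j_r)R_\Sigma]$ is bijective.
The multiplication is determined by those of $Cl$ and $\mathcal O$ and by $1_\Sigma\,t_j=t_j\,1_{\Sigma+(-1)^j}$.
\end{thm}

Morphisms between words decompose as $\RHom(X,Y)=\prod_k\RHom(X_k,Y_k)$.
The proof rests on two computations of Hochschild cohomology.

\begin{lemma}\label{lem HH}
{\rm(1)} $\RHom(R_k,R_k)=\K$.

\noindent{\rm(2)} If $X,Y$ are words in the $T(j)$ with $j<2i$, then $\RHom(X,T(2i)Y)=0$.
\end{lemma}
\begin{proof}
The bimodule $F$ is the union of the ideals $\bigoplus_{|\by|\le d}e_\by F$.
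Their successive quotients are sums of the bimodules $L_\by\ot e_\by F$.
So $\RHom(F,M)$ is the homotopy limit of a tower whose layers are products of the complexes
\begin{equation}\label{eq layers}
\RHom_F(L_\by,MV_\by).
\end{equation}
Suppose $t+1\notin\by$.
Then $\RHom(T(2t+2)V_\bw,L_\by)=0$ for all $\bw$ by (C1), so $T(2t+1)L_\by=0$ by (C2).
A second use of (C2) gives
\begin{equation}\label{eq vanish}
\RHom_F(L_\by,T(2t)M')=0\quad\mbox{for all }M',\mbox{ if }t+1\notin\by.
\end{equation}

For (1), take $M=F$.
If $|\by|>0$, there is $t\in\by$ with $t+1\notin\by$.
Then $V_\by$ is in the image of $T(2t)$, and (\ref{eq layers}) vanishes.
If $|\by|=0$, then $L_\by=V_\by$ and (\ref{eq layers}) is $\K$.

For (2), the right adjoint $X^*$ involves only indices $j\le2i-2$, so it commutes with $T(2i)$ up to shift.
By adjunction we may thus assume $X=R$.
Put $M=T(2i)Y$, which we may assume to preserve the charge.
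Taking right adjoints twice gives $\RHom(R_k,M_k)\cong\RHom(R_k,M^{**}_k)$.
The word $M^{**}$ is obtained from $M$ by lowering all indices by two.
Repeating this, we may assume $i<k$.

A diagram $\by$ of charge $k>i$ does not contain all of $(i,\infty)$.
Let $t\ge i$ be minimal with $t+1\notin\by$.
If $t=i$, then $MV_\by$ is in the image of $T(2t)$.
If $t>i$, then $t\in\by$, so $V_\by$ is in the image of $T(2t)$; by (C3) so is $MV_\by$.
In both cases (\ref{eq layers}) vanishes by (\ref{eq vanish}).
\end{proof}

A word is called {\em normal} if it consists of even letters in strictly decreasing order, followed by odd letters in strictly increasing order.
The corresponding monomials form a basis of $Cl$.

\begin{prop}\label{prop exceptional}
For $a\le b+1$, the normal words in $T(a),\dots,T(b)$ generate the same triangulated category as all words in these letters.
They can be ordered so that they form an exceptional collection in every charge $k$.
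\end{prop}
\begin{proof}
We use induction on $b$.
For $b=a-1$ the only word is $R$, and Lemma \ref{lem HH}(1) applies.
Let $X,Y$ denote words in $T(a),\dots,T(b-1)$.
All isomorphisms below hold charge by charge.

Suppose $b=2i$.
By (C3) and (C4), the words $Y$ and $T(2i)Y$ generate a triangulated category which is stable under left multiplication by $T(a),\dots,T(b)$.
So it contains all words in these letters.
By Lemma \ref{lem HH}(2), $\RHom(X,T(2i)Y)=0$ and $\RHom(X,T(2i)T(2i-1)Y)=0$.
With (C2) and (C4) this gives
$$\RHom(T(2i)X,T(2i)Y)\cong\RHom(X,T(2i-1)T(2i)Y)\cong\RHom(X,Y).$$

Suppose $b=2i-1$.
Now the words $Y$ and $YT(2i-1)$ generate, by the same argument for right multiplication.
Since $Y$ commutes with $T(2i)$ up to shift, Lemma \ref{lem HH}(2) gives
$$\RHom(XT(2i-1),Y)\cong\RHom(X,YT(2i))=0$$
and $\RHom(X,YT(2i)T(2i-1))=0$.
Hence
$$\RHom(XT(2i-1),YT(2i-1))\cong\RHom(X,YT(2i-1)T(2i))\cong\RHom(X,Y).$$

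In both cases the normal words split into two semiorthogonal families, each with the same morphism spaces as the collection for $b-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm K0}]
Consider finitely many semiorthogonal idempotent complete subcategories.
The triangulated category which they generate is idempotent complete, since an idempotent acts on each semiorthogonal component.
Its Grothendieck group is the direct sum of theirs.
We apply this to the thick subcategories generated by the individual normal words in $T(a),\dots,T(b)$, and then take the union over $a,b$.

For a normal word $X$, the object $X_k$ is exceptional, so it contributes $\Z$.
This proves (1).
In $D(R^e)$, the graded endomorphism ring of $X$ is $\prod_k\K$, concentrated in degree zero.
So the thick subcategory generated by $X$ is the category of perfect complexes over $\prod_k\K$.
An idempotent matrix over this ring is determined up to conjugation by its rank function, which is an arbitrary bounded nonnegative function.
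So $X$ contributes $\mathcal O$, with $[XR_\Sigma]$ corresponding to $1_\Sigma$.
The formula for the product holds because $T(j)$ changes the charge by $-(-1)^j$.
\end{proof}

\end{document}
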